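\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\ov}{\overline}
\newcommand{\on}{\operatorname}
\newcommand{\eps}{\varepsilon}

\title[Geometrically trivial classes as cup products]{Non-algebraic geometrically trivial classes\\ as cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scavia and Suzuki proved that the integral Tate conjecture in codimension $2$ over a finite field can fail solely because of torsion classes which die over the algebraic closure, and that non-algebraic classes of this kind already occur on fourfolds. We give short proofs of both theorems. Modulo $\ell$, our class is a sum of two products of classes of degree $2$, and it is detected by one application of the Cartan formula. The varieties are explicit, and no roots of unity are needed in the ground field.
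\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F$, with algebraic closure $\ov{\F}$ and absolute Galois group $G$, and a prime $\ell$ different from its characteristic. For a smooth projective geometrically connected $\F$-variety $X$, with base change $\ov{X}$ to $\ov{\F}$, the integral Tate conjecture in codimension $2$ may refer to the surjectivity of either of the cycle maps
\begin{align}
CH^2(X)\otimes\Z_\ell&\to H^4(X,\Z_\ell(2)),\label{arith}\\
CH^2(X)\otimes\Z_\ell&\to H^4(\ov{X},\Z_\ell(2))^G.\label{geom}
\end{align}
The two targets differ by the \emph{geometrically trivial} classes, those which vanish on $\ov{X}$. They form the image of $\iota$ in the Hochschild--Serre exact sequence
\[0\to H^1(\F,H^3(\ov{X},\Z_\ell(2)))\xrightarrow{\iota}H^4(X,\Z_\ell(2))\to H^4(\ov{X},\Z_\ell(2))^G\to 0.\]
We are concerned with the induced map
\begin{equation}\label{tors}
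H^1(\F,H^3(\ov{X},\Z_\ell(2))_{\on{tors}})\to H^4(X,\Z_\ell(2)).
\end{equation}
Colliot-Th\'el\`ene and Kahn \cite[Th\'eor\`eme 6.8]{CTK} placed its source in an exact sequence
\begin{align*}
0\to\on{Ker}(CH^2(X)\to CH^2(\ov{X}))\{\ell\}&\xrightarrow{\varphi_\ell}H^1(\F,H^3(\ov{X},\Z_\ell(2))_{\on{tors}})\\
&\longrightarrow H^3_{\on{nr}}(X,\Q_\ell/\Z_\ell(2)),
\end{align*}
in which $\varphi_\ell$ followed by (\ref{tors}) is the cycle map. A non-algebraic class in the image of (\ref{tors}) therefore has three consequences: (\ref{arith}) is not surjective, $\varphi_\ell$ is not surjective, and $H^3_{\on{nr}}(X,\Q_\ell/\Z_\ell(2))\neq0$.

\subsection{The theorems of Scavia and Suzuki}

The first such classes were found by Scavia and Suzuki \cite{SS}. We give simpler proofs of their two main theorems, in the following slightly stronger form.

\begin{thm}\label{thm-tate}
For every finite field $\F$, every prime $\ell\neq\on{char}(\F)$ and every $d\geq 2\ell+3$, there is a smooth projective geometrically connected $\F$-variety $X$ of dimension $d$ with the following properties:

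(i) the cycle map (\ref{geom}) is onto, but (\ref{arith}) is not;

(ii) the image of (\ref{tors}) contains a class which is not algebraic, even modulo $\ell$, so that $\varphi_\ell$ is not an isomorphism.
\end{thm}

\begin{thm}\label{thm-four}
Take $\ell=2$. Over every finite field $\F$ of odd characteristic there is a smooth projective geometrically connected fourfold $X$ with a non-algebraic $2$-torsion class in the image of (\ref{tors}). Consequently $H^3_{\on{nr}}(X,\Q_2/\Z_2(2))\neq0$.
\end{thm}

Theorem \ref{thm-tate} is \cite[Theorem 1.4]{SS} when $d=2\ell+3$ and $\F$ contains the $\ell^2$-th roots of unity. Benoist \cite[\S4.4]{Benoist} later obtained non-algebraic geometrically trivial classes in dimension $2\ell+3$ over all finite fields. Theorem \ref{thm-four} is proved in \cite[Theorem 1.5]{SS} for a sufficiently large finite field of each odd characteristic. For further examples, and for the question of threefolds, see \cite{SS26}.

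\subsection{New ingredients}

The proofs in \cite{SS} and \cite{Benoist} compute a Steenrod operation over $\ov{\F}$ and then carry the result through $\iota$. This rests on a compatibility between Steenrod operations and the Hochschild--Serre spectral sequence \cite[Theorem 3.3]{SS}, which is deduced from the theory of such operations in the Serre spectral sequence. In addition, \cite{SS} uses Ekedahl's approximations \cite{Ekedahl} of $B(\on{PGL}_\ell\times\Gm)$, the cohomology and Chow ring of $B\on{PGL}_\ell$ \cite{Vistoli}, the Kudo transgression theorem and specialization from characteristic zero. Benoist replaces $\on{PGL}_\ell$ by finite \'etale group schemes. He derives his obstruction from a relative Wu theorem, which compares Steenrod operations on Chow groups and in \'etale cohomology.

We use none of these results. The point is to write the class as a product of classes defined over $\F$. Let $\eps$ be the canonical generator of $H^1(\F,\Z_\ell)$, and let $x,y\in H^1(X,\mu_\ell)$ have Bocksteins $a,b$. Modulo $\ell$, our class is
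\[(\eps y)\,a-(\eps x)\,b.\]
If it is algebraic, the splitting principle turns it into a sum $\sum c_ic_i'$ of products of divisor classes. This is a quadratic relation among classes of degree $2$, and the Cartan formula converts it into
\[(\eps y)\,a^\ell-(\eps x)\,b^\ell=\sum\bigl(c_i^\ell c_i'+c_i(c_i')^\ell\bigr).\]
Taking Bocksteins gives $\eps(a^\ell b-ab^\ell)=0$. It remains to find varieties on which this last product is nonzero, and we construct them directly over $\F$. For Theorem \ref{thm-tate} we divide an explicit intersection of diagonal hypersurfaces by $\mu_\ell\times\mu_\ell$, so that no Bertini theorem is needed. For Theorem \ref{thm-four} we take a tower of four quadratic twists of one elliptic curve.

Much is borrowed. The idea of applying Steenrod operations over $\F$ to geometrically trivial classes is due to Scavia and Suzuki, and $a^\ell b-ab^\ell$ is the value of their obstruction on our class. The use of finite group schemes to reach all finite fields is Benoist's. The class itself is that of Atiyah and Hirzebruch \cite{AH}, the Bockstein of a product of three classes of degree $1$, with $\eps$ as one of the factors. The passage through Chern classes is Totaro's \cite[Th\'eor\`eme 2.1]{CTS}, and it is combined with the splitting principle in \cite[Theorem 3.7]{SS}. The varieties of Theorem \ref{thm-tate} are Godeaux--Serre varieties \cite[\S20]{Serre}, cut out by classical equations of Vandermonde type. The fourfold is a variant of that of Benoist and Ottem \cite[\S5]{BO}, which is used in \cite{SS}. We keep their last two elliptic fibrations, but start from a simpler bielliptic surface, so that one lemma covers all four steps.

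\subsection{Structure of the paper}

Section \ref{sec-prelim} lists the standard facts that we need. Section \ref{sec-criterion} proves the criterion sketched above, and Section \ref{sec-proofs} applies it to the two examples.

\subsection{Notation}

Cohomology of varieties is \'etale, and cup products are written as products. A class keeps its name under pullback, except that we sometimes write $\ov{v}$ for the pullback of $v$ to $\ov{X}$. We let $\eps\in H^1(\F,\Z_\ell)=\on{Hom}(G,\Z_\ell)$ be the character sending the Frobenius to $1$, and we also write $\eps$ for its reduction modulo $\ell$. A class in $H^4(X,\Z_\ell(2))$ or $H^4(X,\mu_\ell^{\otimes2})$ is \emph{algebraic} if it comes from $CH^2(X)\otimes\Z_\ell$.

\section{Preliminaries on \'etale cohomology}\label{sec-prelim}

In this section $X$ is any $\F$-variety.

\subsection{Geometrically trivial classes}

Let $\Lambda$ be $\mu_\ell^{\otimes i}$ or $\Z_\ell(i)$. The Hochschild--Serre spectral sequence of $\ov{X}\to X$ is concentrated in columns $0$ and $1$. It thus identifies $H^1(\F,H^j(\ov{X},\Lambda))$, through a map $\iota$, with the group of geometrically trivial classes in $H^{j+1}(X,\Lambda)$. Its compatibility with cup products gives two rules.
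\begin{enumerate}
\item[(H1)] The product of two geometrically trivial classes is zero.
\item[(H2)] For $v\in H^j(X,\Lambda)$, the class $\eps v$ is, up to sign, the image under $\iota$ of the class of the cocycle $g\mapsto\eps(g)\ov{v}$. In particular, $\eps v\neq0$ if $\ov{v}\neq0$ and $G$ acts trivially on $H^j(\ov{X},\Lambda)$.
\end{enumerate}

\subsection{Bockstein maps}

The sequence $0\to\Z_\ell(i)\xrightarrow{\ell}\Z_\ell(i)\to\mu_\ell^{\otimes i}\to0$ has a connecting map
\[\tilde\delta\colon H^j(X,\mu_\ell^{\otimes i})\to H^{j+1}(X,\Z_\ell(i)),\]
whose image is killed by $\ell$. Its reduction $\delta$ modulo $\ell$ is the connecting map of $0\to\mu_\ell^{\otimes i}\to\mu_{\ell^2}^{\otimes i}\to\mu_\ell^{\otimes i}\to0$. On the ring $\bigoplus_{i,j}H^j(X,\mu_\ell^{\otimes i})$ it satisfies the Leibniz rule
\[\delta(vw)=\delta(v)w+(-1)^{\deg v}v\,\delta(w).\]
It vanishes on reductions of $\ell$-adic classes, hence on $\eps$, on first Chern classes and on its own image. For $x\in H^1(X,\mu_\ell)$, comparison with the Kummer sequences shows that $\tilde\delta(x)$ is the first Chern class of the image of $x$ in $H^1(X,\Gm)=\on{Pic}(X)$.

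\subsection{The Cartan formula}

The ring $H^*(X,\Z/\ell)$ is the cohomology of a pro-simplicial set \cite[Proposition 5.9]{Friedlander}, and so carries the classical Steenrod operations; see \cite[\S\S2.1--2.2]{Benoist}. We need only the additive operation $P$ which is $\on{P}^1$ for odd $\ell$ and $\on{Sq}^2$ for $\ell=2$. It raises classes of degree $2$ to the $\ell$-th power, so that for $v,w\in H^2(X,\Z/\ell)$ the Cartan formula reads
\begin{equation}\label{cartan}
P(vw)=\begin{cases}v^\ell w+vw^\ell&\text{if $\ell$ is odd,}\\ v^2w+vw^2+\beta(v)\beta(w)&\text{if $\ell=2$.}\end{cases}
\end{equation}
Here $\beta=\on{Sq}^1$ is the connecting map of $0\to\Z/2\to\Z/4\to\Z/2\to0$. The next lemma is our only use of $P$.

\begin{lem}\label{lem-relation}
Let $v_i,w_i\in H^2(X,\Z/\ell)$ be finitely many classes whose pullbacks to $\ov{X}$ lift to $H^2(\ov{X},\Z/\ell^2)$. If $\sum v_iw_i=0$, then $\sum(v_i^\ell w_i+v_iw_i^\ell)=0$.
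\end{lem}

\begin{proof}
Apply $P$ and use (\ref{cartan}). If $\ell=2$, the classes $\beta(v_i)$ and $\beta(w_i)$ are geometrically trivial by assumption, so their product vanishes by (H1).
\end{proof}

\section{A criterion for non-algebraicity}\label{sec-criterion}

In this section $X$ is a smooth projective geometrically connected $\F$-variety.

\begin{lem}\label{lem-split}
For every $z\in CH^2(X)$ there is a tower of projective bundles $\pi\colon X'\to X$ such that $\pi^*z$ is a sum of products of two divisor classes.
\end{lem}

\begin{proof}
An integral subvariety $Z\subset X$ of codimension $2$ satisfies $[Z]=-c_2(\mathcal{O}_Z)$; see \cite[Examples 15.3.1 and 15.3.6]{Fulton}. For each component $Z$ of a cycle representing $z$, choose a finite resolution of $\mathcal{O}_Z$ by vector bundles. Choose $\pi$ so that all these bundles become iterated extensions of line bundles. By the Whitney formula, $\pi^*c(\mathcal{O}_Z)$ is a product of factors $(1+c_1(L))^{\pm1}$, and its part of degree $2$ has the required form.
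\end{proof}

\begin{prop}\label{criterion}
Let $x,y\in H^1(X,\mu_\ell)$, put $a\coloneqq\delta(x)$ and $b\coloneqq\delta(y)$, and define
\[\alpha\coloneqq\eps\,\tilde\delta(xy)\in H^4(X,\Z_\ell(2)),\qquad \gamma\coloneqq a^\ell b-ab^\ell\in H^{2\ell+2}(X,\mu_\ell^{\otimes(\ell+1)}).\]

(i) The class $\alpha$ is killed by $\ell$ and lies in the image of (\ref{tors}).

(ii) If $\eps\gamma\neq0$, then $\alpha$ is not algebraic, even modulo $\ell$.
\end{prop}

\begin{proof}
Since $\tilde\delta(xy)$ is killed by $\ell$, (i) follows from (H2).

For (ii), we assume that the reduction $\eps\,\delta(xy)=(\eps y)a-(\eps x)b$ of $\alpha$ is algebraic, and we show that $\eps\gamma=0$. The extension $\F(\mu_\ell)/\F$ has degree prime to $\ell$. Passing to it is injective on cohomology and changes $\eps$ by a unit, so we may assume that $\mu_\ell\subset\F$. Pullback to a projective bundle is also injective on cohomology \cite[VI.10.1]{Milne}. By Lemma \ref{lem-split}, we may therefore assume that
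\[(\eps y)a-(\eps x)b=\sum c_ic_i',\]
where $c_i,c_i'\in H^2(X,\mu_\ell)$ are first Chern classes of line bundles.

Choose an isomorphism $\mu_\ell\simeq\Z/\ell$. The classes $\eps x$ and $\eps y$ vanish on $\ov{X}$, while $a,b,c_i,c_i'$ lift to $H^2(X,\Z_\ell(1))$. Hence Lemma \ref{lem-relation} applies. As $(\eps x)^\ell=(\eps y)^\ell=0$ by (H1), it gives
\[(\eps y)a^\ell-(\eps x)b^\ell=\sum\bigl(c_i^\ell c_i'+c_i(c_i')^\ell\bigr).\]
Each term is a product of $\ell+1$ elements of $H^2(X,\mu_\ell)$, so we may read this identity in $H^{2\ell+2}(X,\mu_\ell^{\otimes(\ell+1)})$ and apply $\delta$ to it. Since $\delta$ kills $\eps,a,b,c_i,c_i'$, the Leibniz rule gives $-\eps\gamma$ on the left and $0$ on the right.
\end{proof}

\section{Proof of Theorems \ref{thm-tate} and \ref{thm-four}}\label{sec-proofs}

The two subsections are independent of each other.

\subsection{Proof of Theorem \ref{thm-four}}

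Here $\ell=2$ and $\mu_2=\Z/2$. The relations in the next lemma are those familiar from the cohomology of real Bott manifolds \cite{KM}.

\begin{lem}\label{lem-twist}
Let $S$ be a smooth projective geometrically connected $\F$-variety of dimension $e$, and let $t\in H^1(S,\Z/2)$. There are a smooth projective geometrically connected $\F$-variety $T$ of dimension $e+1$, a morphism $T\to S$ and classes $r,s\in H^1(T,\Z/2)$ such that, in $H^*(\ov{T},\Z/2)$:

(a) $r^2=tr$ and $s^2=ts$;

(b) $\omega rs\neq0$, where $\omega$ is the nonzero element of $H^{2e}(\ov{S},\Z/2)$.
\end{lem}

\begin{proof}
Let $E$ be the elliptic curve $v^2=u^3-u$, for which $E[2]\simeq(\Z/2)^2$ over $\F$. Let $S'\to S$ be the $\Z/2$-torsor of class $t$, and set $T\coloneqq(S'\times E)/(\Z/2)$, where $\Z/2$ acts on $E$ by $-1$. This is a group scheme over $S$, \'etale locally isomorphic to $S\times E$, and it is smooth, projective and geometrically connected over $\F$. As $-1$ acts trivially on $E[2]$, the map $[2]\colon T\to T$ is a $(\Z/2)^2$-torsor. Let $(r,s)$ be its class.

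(a) Let $M$ be the group $\Z/4$, on which $g\in\pi_1(\ov{T})$ acts by $(-1)^{t(g)}$. The map $[4]\colon\ov{T}\to\ov{T}$ is a torsor under $M^2$, and it induces the torsor $[2]$. Hence $r$ lifts to a cocycle $\rho\colon\pi_1(\ov{T})\to M$. Write $\rho=r+2\kappa$, with $r$ and $\kappa$ taking values in $\{0,1\}$. The identity $\rho(gg')=\rho(g)+(-1)^{t(g)}\rho(g')$ becomes
\[\kappa(g)+\kappa(g')-\kappa(gg')\equiv r(g)r(g')+t(g)r(g')\pmod 2.\]
Thus $r^2+tr$ is a coboundary. The same argument applies to $s$.

(b) The pullback of $\omega$ is the class of a fiber $\ov{E}$. By the projection formula, it suffices to see that $rs$ is nonzero on this fiber. The covering $[2]\colon\ov{E}\to\ov{E}$ is connected, so $r$ and $s$ restrict to a basis of $H^1(\ov{E},\Z/2)$. Their product then generates $H^2(\ov{E},\Z/2)=\bigwedge^2H^1(\ov{E},\Z/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-four}]
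Start from $S_0\coloneqq\on{Spec}(\F)$. For $1\leq i\leq4$, let $(S_i,r_i,s_i)$ be obtained by applying Lemma \ref{lem-twist} to $(S_{i-1},t_i)$, where
\[t_1\coloneqq0,\qquad t_2\coloneqq r_1,\qquad t_3\coloneqq s_1+r_2,\qquad t_4\coloneqq s_2.\]
We apply Proposition \ref{criterion} with $X\coloneqq S_4$, $x\coloneqq r_3$ and $y\coloneqq r_4$.

Let us compute in $H^*(\ov{X},\Z/2)$. By (a) we have $r_1^2=s_1^2=0$, hence $r_2^3=r_1^2r_2=0$ and likewise $s_2^3=0$. Therefore
\[t_3^3=(s_1+r_2)r_2^2=r_1s_1r_2,\qquad t_4^3=0.\]
Over $\ov{\F}$ the Bockstein of a class of degree $1$ is its square, so
\[\ov{\gamma}=r_3^4r_4^2+r_3^2r_4^4=(t_3^3t_4+t_3t_4^3)\,r_3r_4=r_1s_1r_2s_2r_3r_4.\]
By (b) and induction, $\gamma s_3s_4$ pulls back to the nonzero element $\prod_{i=1}^4r_is_i$ of $H^8(\ov{X},\Z/2)\simeq\Z/2$. Now (H2) gives $\eps\gamma s_3s_4\neq0$ on $X$. In particular $\eps\gamma\neq0$, and $\alpha$ is the required class.
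\end{proof}

\subsection{Proof of Theorem \ref{thm-tate}}

Put $n\coloneqq d+1\geq8$ and $q\coloneqq|\F|$, and let $K/\F$ be the extension of degree $n$. At least $q^n-2q^{n/2}\geq3n$ elements of $K$ have degree $n$ over $\F$, so we can choose three of them, $\theta_0,\theta_1,\theta_2$, which are pairwise non-conjugate. In the projective space $\PP^{3n-1}$ of lines in the $\F$-vector space $K^3$, define $Y$ by the equations
\begin{equation}\label{equations}
\on{Tr}_{K/\F}\bigl(\theta_0^iz_0^\ell+\theta_1^iz_1^\ell+\theta_2^iz_2^\ell\bigr)=0,\qquad 0\leq i<2n.
\end{equation}
The group scheme $\Gamma\coloneqq\mu_\ell\times\mu_\ell$ acts linearly on $K^3$ by scaling $z_1$ and $z_2$, and it preserves these equations. Let $C\to Y$ be the $\Gm$-torsor given by the affine cone over $Y$ with its vertex removed.

\begin{lem}\label{lem-cone}
(a) The variety $Y$ is smooth and geometrically connected of dimension $d$, and $\Gamma$ acts freely on it.

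(b) We have $H^j(\ov{C},\Z/\ell^m)=0$ for $0<j<d$ and $m\geq1$.
\end{lem}

\begin{proof}
The isomorphism $K\otimes_\F\ov{\F}\simeq\ov{\F}^{\,n}$ provides coordinates $u_1,\dots,u_{3n}$ over $\ov{\F}$, in three blocks of size $n$. In these coordinates (\ref{equations}) becomes
\[\sum_{j=1}^{3n}\lambda_j^iu_j^\ell=0,\qquad 0\leq i<2n,\]
where the $\lambda_j$ are the $3n$ distinct conjugates of $\theta_0,\theta_1,\theta_2$. Let $Y_k\subset\PP^{3n-1}_{\ov{\F}}$ be defined by the first $k$ equations. Any $k$ columns of the Vandermonde matrix $(\lambda_j^i)_{0\leq i<k}$ are linearly independent, so every point of $Y_k$ has more than $k$ nonzero coordinates. The Jacobian matrix $(\ell\lambda_j^iu_j^{\ell-1})$ then has rank $k$ at that point, and $Y_k$ is smooth of codimension $k$. In particular $\ov{Y}=Y_{2n}$ is smooth of dimension $d$. Each of its points has a nonzero coordinate in each of the three blocks, so $\Gamma$ acts freely.

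Take coefficients in $\Z/\ell^m$. By the weak Lefschetz theorem \cite[VI.7.1]{Milne} for the inclusions $Y_k\subset Y_{k-1}$, the map $H^j(\PP^{3n-1}_{\ov{\F}})\to H^j(\ov{Y})$ is bijective for $j<d$ and injective for $j=d$. Thus $\ov{Y}$ is connected. In the Gysin sequence
\[H^{j-2}(\ov{Y})\to H^j(\ov{Y})\to H^j(\ov{C})\to H^{j-1}(\ov{Y})\to H^{j+1}(\ov{Y}),\]
the outer maps are, up to sign, multiplication by the hyperplane class. For $0<j<d$, the first is therefore surjective and the last is injective. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tate}]
By Lemma \ref{lem-cone}(a), the quotient $X\coloneqq Y/\Gamma$ is smooth, projective and geometrically connected of dimension $d$. Let $(x,y)\in H^1(X,\mu_\ell)^2$ be the class of the $\Gamma$-torsor $Y\to X$. The quotient $W\coloneqq C/\Gamma$ is a $\Gm$-torsor over $X$; let $h\in H^2(X,\Z_\ell(1))$ be its first Chern class. The $\Gamma$-torsor $C\to W$ is the pullback of $Y\to X$.

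Over $\ov{\F}$ we fix an isomorphism $\Z_\ell(1)\simeq\Z_\ell$, so that $\ov{C}\to\ov{W}$ is a connected Galois covering with group $(\Z/\ell)^2$. By Lemma \ref{lem-cone}(b), its Hochschild--Serre spectral sequence gives isomorphisms
\begin{equation}\label{group}
H^j((\Z/\ell)^2,A)\xrightarrow{\sim}H^j(\ov{W},A),\qquad j<d,
\end{equation}
for $A=\Z/\ell^m$, and in the limit for $A=\Z_\ell$. They respect products and Bocksteins, and they send the two projections $(\Z/\ell)^2\to\Z/\ell$ to $x$ and $y$. Recall that $H^*(\Z/\ell,\Z_\ell)=\Z_\ell[c]/(\ell c)$, where $c$ is the Bockstein of the identity character, and that all powers of $c$ remain nonzero modulo $\ell$. Since $d>2\ell+2$, the K\"unneth formula and (\ref{group}) show that:
\begin{enumerate}
\item the groups $H^2(\ov{W},\Z_\ell)$ and $H^4(\ov{W},\Z_\ell)$ are spanned by monomials in $\tilde\delta(x)$ and $\tilde\delta(y)$, because the $\on{Tor}$ terms occur only in odd degrees;
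\item the monomials $a^ib^{\ell+1-i}$ are linearly independent in $H^{2\ell+2}(\ov{W},\Z/\ell)$, where $a=\delta(x)$ and $b=\delta(y)$; in particular $\gamma=a^\ell b-ab^\ell$ is nonzero on $\ov{W}$.
\end{enumerate}

Apply (1) to the Gysin sequence
\[H^{j-2}(\ov{X},\Z_\ell)\xrightarrow{h}H^j(\ov{X},\Z_\ell)\to H^j(\ov{W},\Z_\ell),\]
first for $j=2$ and then for $j=4$. We find that $H^4(\ov{X},\Z_\ell(2))$ is spanned by the quadratic monomials in $h$, $\tilde\delta(x)$ and $\tilde\delta(y)$. These three classes are first Chern classes of line bundles on $X$. Hence (\ref{geom}) is surjective.

The remaining assertions follow from Proposition \ref{criterion} once we show that $\eps\gamma\neq0$. It is enough to check this on $W$, and after replacing $\F$ by $\F(\mu_\ell)$, which changes $\eps$ by a unit. Then $\Gamma$ is constant, so for $A=\Z/\ell$ the isomorphism (\ref{group}) factors through $H^j(W,\Z/\ell)$. It follows that $G$ acts trivially on $H^{2\ell+2}(\ov{W},\Z/\ell)$. By (2) and (H2), we conclude that $\eps\gamma\neq0$.
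\end{proof}

\end{document}
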